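\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\RS}{\textsc{RectStab}}
\newcommand{\SegS}{\textsc{SegStab}}
\newcommand{\USS}{\textsc{UnitSqrStab}}
\newcommand{\eps}{\varepsilon}

\title{Sharper Bounds on the Integrality Gap for Stabbing\\ Segments and Unit Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rectangle stabbing problem asks for the fewest axis-parallel lines that meet every member of a given family of axis-parallel rectangles. Its standard LP relaxation has integrality gap $2$. Elbassioni and Ray showed that the gap is at most $1.935$ for horizontal and vertical segments, and at most $1.9\overline3$ for unit squares. We prove that the gap lies between $1.72$ and $11/6$ for segments, and between $5/3$ and $7/4$ for unit squares. The best previous lower bounds were $e/(e-1)$ and $14/9$. The bound $5/3$ disproves a conjecture of Elbassioni and Ray, which would have implied a gap of at most $1.6382$. Our upper bounds are attained by threshold rounding, and they also hold when the lines must come from a given set. Finally, a recent reduction of Elbassioni, Gajjala and Ray lets us show that threshold rounding has the best possible approximation ratio for both problems, unless $\mathrm P=\mathrm{NP}$.
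\end{abstract}

\section{Introduction}
A line \emph{stabs} a rectangle if it intersects it. Given a family $\cR$ of axis-parallel rectangles, we want to stab all of them with as few horizontal and vertical lines as possible. In the \emph{continuous} version any such line may be used. In the more general \emph{discrete} version the admissible lines are part of the input. Gaur, Ibaraki and Krishnamurti~\cite{GIK} rounded the standard LP relaxation within a factor of $2$, and Ben-David et al.~\cite{BGMS} showed that this factor is the integrality gap. For horizontal segments the gap is $e/(e-1)$, by a theorem of Kovaleva and Spieksma~\cite{KS}.

Elbassioni and Ray~\cite{ER} recast the algorithm of~\cite{KS} as rounding at a random threshold, and used this view to get below $2$ in two further cases: segments of both directions, and unit squares. We narrow the range for the gap from both sides in both cases.

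\begin{center}
\begin{tabular}{l|cc|cc}
 & \multicolumn{2}{c|}{previous bounds} & \multicolumn{2}{c}{this paper}\\
 & lower & upper & lower & upper\\ \hline
segments & $e/(e-1)\approx1.582$ \cite{KS} & $1.935$ \cite{ER} & $1.72$ & $11/6\approx1.833$\\
unit squares & $14/9\approx1.556$ \cite{PB} & $1.9\overline3$ \cite{ER} & $5/3\approx1.667$ & $7/4$
\end{tabular}
\end{center}

For segments, the analysis in~\cite{ER} charges each line according to its own LP value, and it is shown there that this charging cannot give less than $1.89$. We get further by using the order of the lines. For unit squares, the bound in~\cite{ER} comes from small factor-revealing LPs and is stated for the continuous version. We replace these LPs by an induction that also covers the discrete version, which was left open in~\cite{ER}. Our lower bound refutes the conjecture in~\cite{ER} that the factor-revealing LPs never exceed $(35-\sqrt5)/20\approx1.6382$.

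We do not determine the two gaps exactly. We do show, for the continuous versions, that each gap is both the approximation ratio of threshold rounding and the threshold of NP-hardness. All our upper bounds concern the number of lines. For segment stabbing with weighted lines, the bound $1.935$ of~\cite{ER} is not improved here.

\subsection{Related Work}
Line stabbing was first studied by Hassin and Megiddo~\cite{HM}. Its parameterized approximability is treated in~\cite{Chu}. Elbassioni, Gajjala and Ray~\cite{EGR} proved that the gap is $2$ for squares of arbitrary sizes. They also proved that the factors $2$ for squares and $e/(e-1)$ for horizontal segments are NP-hard to improve. Their reduction combines the framework of Kumar et al.~\cite{KMTV} with the Unique Games theorem~\cite{UG}, and we use it in Section~\ref{sec:opt}.

The lower bound for unit squares given in~\cite{ER} is $3/2$. Ajwani et al.~\cite{PB} raised it to $14/9$ by a computer search over instances whose squares are products of intervals from a one-dimensional family. Our instance has the same product form.

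\subsection{Problem definition and preliminaries}
We study special cases of the following problem.
\begin{description}
\item[\RS$(\cR,\cH,\cV)$:] given finite sets $\cR$ of closed axis-parallel rectangles, $\cH$ of horizontal lines and $\cV$ of vertical lines, find a smallest subset of $\cH\cup\cV$ that stabs every rectangle of $\cR$.
\end{description}
As in~\cite{ER}, the problem is called \SegS\ when $\cR$ consists of horizontal and vertical segments, and \USS\ when it consists of unit squares. In the continuous version, $\cH$ and $\cV$ are the lines through the corners of the rectangles. Any other line can be moved to one of these without losing a rectangle.

Give each vertical line $i$ a \emph{value} $x_i$ and each horizontal line $j$ a value $y_j$. For an interval $I$ of the horizontal axis, let $x(I)$ be the total value of the vertical lines through $I$. Define $y(I')$ likewise for an interval $I'$ of the vertical axis. The standard relaxation is
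\begin{equation}\label{LP}
z^*=\min\Big\{\sum_{i\in\cV}x_i+\sum_{j\in\cH}y_j\ :\ x(I)+y(I')\ge1\ \text{ for all } I\times I'\in\cR,\quad x,y\ge0\Big\}.
\end{equation}
Throughout, $(x,y)$ denotes an optimal solution, except in the lower bound constructions. A \emph{window} is a non-empty set of consecutive parallel lines, and its value is the sum of their values. We use the following standard consequence of total unimodularity.

\begin{fact}\label{fact}
For any family of windows of one direction, the following three numbers are equal: the minimum number of lines hitting all the windows, the minimum weight of a fractional hitting set, and the maximum number of pairwise disjoint windows. A minimum hitting set can be found greedily.
\end{fact}

\paragraph{Threshold rounding.} Once thresholds are fixed, each algorithm below solves one hitting problem per direction, using Fact~\ref{fact}. Only polynomially many choices of real thresholds lead to different hitting problems. The algorithm tries them all and returns the smallest feasible outcome. Randomness is used only in the analysis.

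\section{Segment Stabbing}
\noindent{\bf Algorithm.} Given thresholds $p$ and $q$, let $S_x$ be a smallest set of vertical lines that
\begin{itemize}
\item contains every line with $x_i>p$, and
\item stabs every projection $I$ of a horizontal input segment with $x(I)\ge1-q$.
\end{itemize}
Define $S_y$ in the same way, exchanging the two directions and exchanging $p$ with $q$. For $0\le p,q<1$ the set $S_x\cup S_y$ is feasible. Indeed, if the line containing a horizontal segment is not chosen, then it contributes at most $q$ to the constraint of that segment, so $x(I)\ge1-q$. Vertical segments are symmetric.

\medskip
\noindent{\bf Analysis.} Multiply all values by $22$. Let $U$ be uniform in $[9,12]$. On the new scale, take $(p,q)=(9,U)$ or $(p,q)=(U,9)$, each with probability $\frac12$.

Consider a sequence of parallel lines with values $z_1,z_2,\dots\ge0$. Let $n(p,s)$ be the minimum size of a set that contains every line of value greater than $p$ and hits every window of value at least $s$. Then $|S_x|\le n(p,22-q)$ for the sequence $z_i=22x_i$.

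\begin{lemma}\label{lem:seg}
$\EE[n(9,22-U)]+\EE[n(U,13)]\le\frac16\sum_iz_i$.
\end{lemma}

We first isolate a calculation. Let $\varphi(L)=\EE\lfloor L/(22-U)\rfloor$.

\begin{claim}\label{cl:phi}
If $L=13k+r$, where $k\ge0$ is an integer and $0\le r\le13$, then $\varphi(L)+k+\min\{1,r/6\}\le L/6$.
\end{claim}
\begin{proof}
Write $w_+=\max\{w,0\}$. The claim says that $\varphi(L)\le 7k/6+(r-6)_+/6$. Since $22-U$ is uniform in $[10,13]$,
\[
\varphi(L)=\sum_{j\ge1}\Pr[22-U\le L/j]=k+\frac13\sum_{j>k}(L/j-10)_+ .
\]
Suppose first that $r=6$. For $k=0,1,2$ the last sum equals $0,0,\frac23$, which is at most $k/2$. For $k\ge3$ we use $L\le13(k+\frac12)$ and the convexity of $\xi\mapsto(L/\xi-10)_+$ to bound the sum by
\[
\int_{k+1/2}^\infty(L/\xi-10)_+\,d\xi\le\big(k+\tfrac12\big)(13\ln1.3-3)<0.411\big(k+\tfrac12\big)\le\frac k2 .
\]
Hence $\varphi(13k+6)\le7k/6$ for all $k$. As $\varphi$ is non-decreasing, this settles $r\le6$. It also settles $r=13$, because $\varphi(13k+13)\le\varphi(13(k+1)+6)\le7(k+1)/6$. The range $6<r<13$ follows since $\varphi$ is convex on $[13k,13k+13]$.
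\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:seg}]
Call a line \emph{heavy} if its value exceeds $9$. The heavy lines cut the other lines into \emph{runs}, some of which may be empty. The \emph{neighbours} of a run are the at most two heavy lines next to it. We show that each heavy line and each run contributes at most a sixth of its value.

To bound $n(9,22-U)$, take all heavy lines. By Fact~\ref{fact}, a run of value $L$ needs at most $\lfloor L/(22-U)\rfloor$ further lines.

To bound $n(U,13)$, it suffices by Fact~\ref{fact} to give a fractional solution. Call a heavy line \emph{free} if its value is at most $U$. Free lines get weight $\frac12$, and the other heavy lines get weight $1$. Now consider a run of value $L=13k+r$, where $0\le r<13$.
\begin{itemize}
\item If the run has no free neighbour, give weight $1$ to at most $k$ of its lines that hit all its windows of value at least $13$. Put $c=0$.
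\item Otherwise let $13-d$ be the largest value of a free neighbour, so that $1\le d<4$, and put $c=1/(2d)$. Lay out the lines of the run as consecutive subintervals of $[0,L]$, with lengths equal to their values. Choose a set $Z\subseteq\RR$ of period $13$ and of measure $2d$ per period that contains $[0,d]$ and $[L-d,L]$. The weight of a line is $c$ times the measure of $Z$ in its subinterval.
\end{itemize}
In both cases the run has weight at most $k+\min\{1,cr\}$, and each window of value at least $13$ inside it has weight at least $1$. In the second case, a prefix or suffix of value $w$ has weight at least $\min\{\frac12,\frac w{2d}\}$.

It remains to check windows of value at least $13$ that contain a heavy line. This is immediate unless the window contains exactly one heavy line and that line is free. Let its value be $z$. The rest of the window is a suffix and a prefix of the two adjacent runs, and their values sum to at least $13-z$. Both runs have $d\le13-z$, so these two parts supply the missing weight $\frac12$.

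We now add up the two expectations. A heavy line of value $z\le12$ is free with probability $(12-z)/3$, so it contributes $2-(12-z)/6=z/6$. A line of value $z>12$ contributes $2<z/6$.

For a run, let $z\ge z'$ be the values of its neighbours. Replace a value above $12$, or a missing neighbour, by $12$; almost surely this does not change $c$. With $w=13-z\in[1,4)$,
\[
\EE[c]=\frac{z-z'}{3}\cdot\frac1{2(13-z')}+\frac{12-z}3\cdot\frac1{2(13-z)}
\le\frac{4-w}{24}+\frac{w-1}{6w}=\frac13-\Big(\frac w{24}+\frac1{6w}\Big)\le\frac16 .
\]
The first inequality holds because $(z-z')/(13-z')$ decreases in $z'$, and $z'>9$. The second is the AM--GM inequality. By concavity of $c\mapsto\min\{1,cr\}$, the run contributes at most $\varphi(L)+k+\min\{1,r/6\}$. This is at most $L/6$ by Claim~\ref{cl:phi}.
\end{proof}

Lemma~\ref{lem:seg} gives $\EE|S_x|\le\frac{22}{12}\sum_ix_i$, and likewise $\EE|S_y|\le\frac{22}{12}\sum_jy_j$. We have proved the following.

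\begin{theorem}\label{thm:seg}
For unweighted \SegS, discrete or continuous, threshold rounding returns at most $\frac{11}6z^*$ lines. In particular, the integrality gap is at most $11/6$.
\end{theorem}

\paragraph{Limitation of the relaxation.} The bound $1.89$ in~\cite{ER} limits one method of analysis. The next bound applies to the relaxation itself.

\begin{theorem}\label{thm:seglb}
The integrality gap of unweighted continuous \SegS\ is greater than $1.72$.
\end{theorem}
\begin{proof}
Let $\mu$ be the measure with atoms of mass $\frac{84}{75},\frac{45}{75},\frac{28}{75}$ at $\frac14,\frac13,\frac12$, and with density $2/(1-z)^2$ on $(\frac13,\frac7{12}]$. Its total mass is $\frac{292}{75}$, and
\[
B:=1+\int z\,d\mu(z)=\frac{52}{15}-2\ln\frac85<2.5267 .
\]
Define
\[
c(z,q)=\frac1{\max\{2,\lceil(1-q)/z\rceil\}},\qquad
K(q)=\frac1{1-q}+\frac12\mu\big((q,1]\big)+\int c(z,q)\,d\mu(z).
\]
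We claim that $K(q)=\frac{326}{75}$ for $q\in\{0,\frac14\}\cup[\frac13,\frac7{12}]$. Write the integral as $\frac{146}{75}-D(q)$, where $D(q)=\int(\frac12-c(z,q))\,d\mu(z)$. In the following table the middle columns are multiplied by $75$. They differ by $180$ in every row, which proves the claim.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|l}
$q$ & $\frac1{1-q}+\frac12\mu((q,1])$ & $D(q)$ & values $z$ with $c(z,q)<\frac12$\\ \hline
$0$ & $75+146$ & $21+20$ & $c=\frac14$ at $z=\frac14$;\quad $c=\frac13$ on $[\frac13,\frac12)$\\
$\frac14$ & $100+104$ & $14+10$ & $c=\frac13$ at $z=\frac14$ and on $[\frac13,\frac38)$\\
$[\frac13,\frac12)$ & $194$ & $14$ & $c=\frac13$ at $z=\frac14$\\
$[\frac12,\frac7{12}]$ & $180$ & $0$ & none
\end{tabular}
\end{center}

Let $\eps=1/(12m)$ for a large integer $m$. Move the mass of $\mu$ up to the nearest multiples of $\eps$, and call the result $\mu'$. This does not decrease $K$, and it increases $B$ by $O(\eps)$. Choose a large integer $N$ for which all the numbers $N\mu'(\{z\})$ are integers. Form a sequence consisting of a block of $N/\eps$ values equal to $\eps$ and, for each atom $z$ of $\mu'$, a block of $N\mu'(\{z\})$ values equal to $z$. Assign these values to the vertical lines at $1,2,\dots$, and also to the horizontal lines at $1,2,\dots$.

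For every window $\{i,\dots,i'\}$ and every line $j$ of the other direction whose values sum to at least $1$, put the segment $[i-\frac13,i'+\frac13]$ on the line $j$. The values are then feasible for~\eqref{LP}, so $z^*\le2N(B+O(\eps))$.

Consider any solution. We may move each of its lines to the nearest integer. If it contains all the lines of one direction, its size is at least $N/\eps$, which is more than we need. Otherwise, let $p$ and $q$ be the largest values of an unchosen vertical and an unchosen horizontal line. The chosen vertical lines include all those of value above $p$, and they hit every window of value at least $1-q$. Therefore:
\begin{itemize}
\item a block of $b$ vertical lines of value $z>\eps$ contains at least $b\big(c(z,q)+\frac12\mathbf 1[z>p]\big)-1$ chosen lines;
\item the block of value $\eps$ contains at least $N/(1-q+\eps)-1$ chosen lines.
\end{itemize}
Adding the symmetric bounds for horizontal lines, we get at least $N(K(p)+K(q)-O(\eps))-O(1/\eps)$ lines. Both $p$ and $q$ lie in $\{\eps,\frac14\}\cup[\frac13,\frac7{12}]$, and $K(\eps)\ge K(0)$. Letting $N\to\infty$ and then $\eps\to0$, the gap is at least $326/(75B)>1.72$.
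\end{proof}

\section{Unit Square Stabbing}
\noindent{\bf Algorithm.} Given a threshold $\tau$, let $S_x$ be a smallest set of vertical lines stabbing every horizontal projection $I$ of a square with $x(I)\ge\tau$. Let $S_y$ be a smallest set of horizontal lines stabbing every vertical projection $I'$ with $y(I')\ge1-\tau$. For $0<\tau<1$ these sets exist, and their union is feasible by~\eqref{LP}. This is the rounding used in~\cite{ER}, and we also take $\tau$ to be uniform in $(0,1)$.

\medskip
\noindent{\bf Analysis.} Let $V$ be a finite set of points on the line with values $x_v\ge0$, and let $\cI$ be a finite family of closed unit intervals. For $\tau>0$, let $\psi(\tau)$ be the minimum number of points of $V$ that hit all $I\in\cI$ with $x(I)\ge\tau$. We assume nothing about the position of $V$.

\begin{lemma}\label{lem:unit}
$\int_0^\infty\psi(\tau)\,d\tau\le\frac74\,x(V)$.
\end{lemma}

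We prove a version of the lemma for disjoint intervals. Until the end of the proof of Claim~\ref{cl:ind}, a \emph{unit interval} is any set $[t,t+1)$ with $t\in\RR$. The \emph{cost} of a family of unit intervals is $\int_0^\infty\nu(\tau)\,d\tau$, where $\nu(\tau)$ is the maximum number of pairwise disjoint members of value at least $\tau$. We need three simple properties.
\begin{itemize}
\item The cost of a union of families is at most the sum of their costs.
\item If no two members are disjoint, the cost is at most the largest value of a member.
\item If no three members are pairwise disjoint, the cost is at most the largest value of a member plus half the value of the union of the members.
\end{itemize}
For the last property, note that $\nu(\tau)=2$ forces the union to have value at least $2\tau$.

For $u\le v$, let $C(u,v)$ be the cost of the family of all unit intervals inside $[u,v)$. Define the \emph{surplus}
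\[
\Phi(u,v)=7\,x([u,v))-4\,C(u,v).
\]
For a region $[u,v)$ we write
\[
L=v-u,\qquad M=x([u,v)),\qquad l_i=x([u+i-1,u+i)),\qquad r_i=x([v-i,v-i+1)).
\]
Thus $l_1,l_2,\dots$ are the values of the unit cells counted from the left end, and $r_1,r_2,\dots$ are those counted from the right end. Every statement below has a mirror image, which is proved in the same way.

\begin{claim}\label{cl:peel}
Let $L\ge1$, and suppose that every unit interval inside $[u,v)$ has value at most $a$.
\begin{enumerate}
\item[(i)] If $L<2$, then $\Phi(u,v)\ge2x(I)+x(I')$ for any unit intervals $I,I'$ inside $[u,v)$.
\item[(ii)] If $L<3$, then $\Phi(u,v)\ge2M-a$.
\item[(iii)] If $l_2\le l_1$, then $\Phi(u,v)\ge\Phi(u+1,v)+3l_1-2l_2-a$.
\item[(iv)] If $L\ge2$ and $a\le l_1+l_2$, then $\Phi(u,v)\ge\Phi(u+2,v)+l_1+l_2-2l_3$.
\item[(v)] If $[t,t+1)\subseteq[u,v)$ has value $a$, then $\Phi(u,v)\ge\Phi(u,t)+\Phi(t+1,v)+a-2\lambda-2\rho$, where $\lambda=x([t-1,t))$ and $\rho=x([t+1,t+2))$.
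\end{enumerate}
\end{claim}
\begin{proof}
(i) No two intervals are disjoint. So $C(u,v)\le M$ and $\Phi(u,v)\ge3M$.

(ii) No three intervals are pairwise disjoint. So $4C(u,v)\le4\min\{a,M\}+2M\le a+5M$.

(iii) The intervals starting in $[u,u+1)$ pairwise intersect. Four times their cost is at most $4\min\{a,l_1+l_2\}\le a+3l_1+3l_2\le a+4l_1+2l_2$. The other intervals lie in $[u+1,v)$.

(iv) No three of the intervals starting in $[u,u+2)$ are pairwise disjoint. Four times their cost is at most $4a+2(l_1+l_2+l_3)\le6(l_1+l_2)+2l_3$. The other intervals lie in $[u+2,v)$.

(v) No three of the intervals starting in $(t-1,t+1)$ are pairwise disjoint. Four times their cost is at most $4a+2(\lambda+a+\rho)$. The other intervals lie in $[u,t)$ or in $[t+1,v)$.
\end{proof}

The plan is to split a region at its heaviest unit interval by (v), unless that interval is close to an end, in which case we remove two cells by (iv). Cells can be paired off from an end in two ways, and neither is always good enough. We therefore also follow two positions of an end at once, one unit apart. This leads to three inequalities, according to whether zero, one or two ends are doubled.

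\begin{claim}\label{cl:ind}
Let $L\ge1$, and let $a$ be the largest value of a unit interval inside $[u,v)$. Then \textup{(A)} holds, and if $L\ge2$ then \textup{(B)} and \textup{(C)} hold as well:
\begin{align}
\Phi(u,v)&\ge2l_1+2r_1-a,\tag{A}\\
\Phi(u,v)+\Phi(u,v-1)&\ge4l_1-a+r_1+2r_2,\tag{B}\\
\max\{\Phi(u,v)+\Phi(u+1,v-1),\ \Phi(u,v-1)+\Phi(u+1,v)\}&\ge l_1+2l_2+r_1+2r_2.\tag{C}
\end{align}
\end{claim}
\begin{proof}
We use induction on $\lfloor L\rfloor$. For a given region we prove (C) first, then (B) and its mirror image, and then (A). Every other region to which we apply the claim is a subregion of length at most $L-1$. The inequalities for a subregion remain true with our $a$, which is at least its own. Roman numerals refer to Claim~\ref{cl:peel}.

Let $[t,t+1)\subseteq[u,v)$ have value $a$, and define $\lambda$ and $\rho$ as in (v). Let $\alpha=t-u$ and $\beta=v-t-1$ be the distances from this interval to the two ends. Note that $\alpha\le1$ implies $a\le l_1+l_2$, and $\beta\le1$ implies $a\le r_1+r_2$.

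\medskip
\noindent\emph{Proof of \textup{(C)}.} If $L<3$, then (i) gives $\Phi(u,v-1)\ge l_1+2r_2$ and $\Phi(u+1,v)\ge2l_2+r_1$. Now let $L\ge3$, and assume by symmetry that $\alpha\le\beta$.
\begin{itemize}
\item {\bf Case 1.} $\alpha\le1$. By (C) for $[u+1,v)$, there are $v',v''$ with $\{v',v''\}=\{v,v-1\}$ and
\[
\Phi(u+1,v')+\Phi(u+2,v'')\ge l_2+2l_3+r_1+2r_2 .
\]
By (iv), $\Phi(u,v'')\ge\Phi(u+2,v'')+l_1+l_2-2l_3$. Together these give (C).

\item {\bf Case 2.} $1<\alpha<2$. By (i), $\Phi(u,t)\ge l_1+2\lambda$. Hence (v) gives
\begin{equation}\label{mid}
\Phi(u,w)\ge l_1+a-2\rho+\Phi(t+1,w)\qquad\text{for }w\in\{v,v-1\}.
\end{equation}
Suppose that $\beta<2$. Then $\Phi(t+1,v)\ge2\rho+r_1$ by (i), so $\Phi(u,v)\ge l_1+r_1+a$. Also $\Phi(u+1,v-1)\ge2l_2+2r_2-a$ by (A), and (C) follows.

Suppose that $\beta\ge2$. Combine \eqref{mid} with (B) for $[t+1,v)$, and separately apply (B) to $[u+1,v)$. This gives
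\begin{align*}
\Phi(u,v)+\Phi(u,v-1)&\ge2l_1+a+r_1+2r_2,\\
\Phi(u+1,v)+\Phi(u+1,v-1)&\ge4l_2-a+r_1+2r_2 .
\end{align*}
So the average of the two sums in (C) is large enough.

\item {\bf Case 3.} $\alpha\ge2$. Apply (v) to $[u,v)$ and to $[u+1,v-1)$. Then apply (B) to $[t+1,v)$ and its mirror image to $[u,t)$. We obtain
\[
\Phi(u,v)+\Phi(u+1,v-1)\ge(l_1+2l_2+4\lambda-a)+(4\rho-a+r_1+2r_2)+2(a-2\lambda-2\rho),
\]
which is (C).
\end{itemize}

\noindent\emph{Proof of \textup{(B)}.} Suppose first that $l_2\le l_1$. By (C), we have $\Phi(u,v')+\Phi(u+1,v'')\ge l_1+2l_2+r_1+2r_2$ for some $v',v''$ with $\{v',v''\}=\{v,v-1\}$. Applying (iii) to $[u,v'')$ gives (B). From now on let $l_2>l_1$.

If $L<3$, then (ii) gives $\Phi(u,v)\ge(l_1+l_2)+(l_1+r_1)-a\ge3l_1+r_1-a$, and (i) gives $\Phi(u,v-1)\ge l_1+2r_2$. Now let $L\ge3$. By (A) we have $\Phi(u,v-1)\ge2l_1+2r_2-a$, so (B) holds whenever
\begin{equation}\label{enough}
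\Phi(u,v)\ge2l_1+r_1 .
\end{equation}
\begin{itemize}
\item {\bf Case 1.} $\beta\le1$. The mirror image of (iv) gives $\Phi(u,v)\ge\Phi(u,v-2)+r_1+r_2-2r_3$. By (B) for $[u,v-1)$, we have $\Phi(u,v-1)+\Phi(u,v-2)\ge4l_1-a+r_2+2r_3$. Add the two inequalities.

\item {\bf Case 2.} $\alpha\le1$. By (iv) and $l_2>l_1$,
\[
\Phi(u,w)\ge\Phi(u+2,w)+2l_1-2l_3\qquad\text{for }w\in\{v,v-1\}.
\]
If $L\ge4$, finish with (B) for $[u+2,v)$. If $L<4$, then $\Phi(u+2,v)\ge2l_3+r_1$ by (i), and \eqref{enough} follows.

\item {\bf Case 3.} $\alpha,\beta>1$. By (A), $\Phi(u,t)\ge2l_1+2\lambda-a$. Hence (v) gives
\[
\Phi(u,w)\ge2l_1-2\rho+\Phi(t+1,w)\qquad\text{for }w\in\{v,v-1\}.
\]
If $\beta\ge2$, finish with (B) for $[t+1,v)$. If $\beta<2$, then $\Phi(t+1,v)\ge2\rho+r_1$ by (i), and \eqref{enough} follows.
\end{itemize}

\noindent\emph{Proof of \textup{(A)}.} For $L<2$, use (i) and $r_1\le a$. For $2\le L<3$, use (ii) and $l_1+r_1\le M$. Now let $L\ge3$.

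If $l_2\le l_1$, add (iii) to the mirror image of (B), which reads $\Phi(u,v)+\Phi(u+1,v)\ge l_1+2l_2+4r_1-a$. The result is $2\Phi(u,v)\ge4l_1+4r_1-2a$. The case $r_2\le r_1$ is symmetric. So assume that $l_2>l_1$ and $r_2>r_1$.

If $\alpha\le1$, then (iv) and (A) for $[u+2,v)$ give $\Phi(u,v)\ge(2l_3+2r_1-a)+2l_1-2l_3$. The case $\beta\le1$ is symmetric. Finally, if $\alpha,\beta>1$, then (v) and (A) for the two parts give
\[
\Phi(u,v)\ge(2l_1+2\lambda-a)+(2\rho+2r_1-a)+a-2\lambda-2\rho=2l_1+2r_1-a.\qedhere
\]
\end{proof}

\noindent\emph{Proof of Lemma~\ref{lem:unit}.} By Fact~\ref{fact}, $\psi(\tau)$ is the maximum number of intervals of value at least $\tau$ whose traces on $V$ are pairwise disjoint. Intervals with disjoint traces may still overlap, so we first redraw the instance. This is the familiar passage from proper intervals to unit intervals~\cite{Rob}.

Discard the intervals with an empty trace, and list the others from left to right. Number the points of $V$ as $1,2,\dots$ in order, and move them to these positions. If the $k$th interval has trace $\{p_k,\dots,q_k\}$, then $p_k$ and $q_k$ are both non-decreasing in $k$. Replace this interval by $[p_k-\frac13+k\eps,\ q_k+\frac13+k\eps)$, for a small $\eps>0$. The traces are unchanged, and intervals with disjoint traces are now disjoint.

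The left endpoints and the right endpoints both increase strictly with $k$. So there is an increasing piecewise linear bijection $g$ of $\RR$, with $g(s)\ge s+\frac23$ for all $s$, that maps each left endpoint to the corresponding right endpoint. Map $[0,g(0))$ linearly onto $[0,1)$, and extend this map $h$ to $\RR$ by $h(g(s))=h(s)+1$. Then $h$ is an increasing bijection that turns all the new intervals into unit intervals.

After applying $h$, choose $u$ and $v$ with $V\subseteq[u+2,v-2)$. Then $\int_0^\infty\psi(\tau)\,d\tau\le C(u,v)$. The four surpluses in (C) are equal, and the right-hand side of (C) is $0$. Hence $\Phi(u,v)\ge0$, that is, $C(u,v)\le\frac74x(V)$.\qed

\medskip
Both $\tau$ and $1-\tau$ are uniform in $(0,1)$. So Lemma~\ref{lem:unit} gives $\EE|S_x|\le\frac74\sum_ix_i$ and $\EE|S_y|\le\frac74\sum_jy_j$, and we obtain the following.

\begin{theorem}\label{thm:unit}
For unweighted \USS, discrete or continuous, threshold rounding returns at most $\frac74z^*$ lines. In particular, the integrality gap is at most $7/4$.
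\end{theorem}

\paragraph{Limitation of the relaxation.} Put non-negative integer masses on the points $1,\dots,n$. For a small $\eps>0$, consider the closed unit intervals
\[
A_i=[i-\tfrac12+i\eps,\ i+\tfrac12+i\eps]\quad(1\le i\le n),\qquad B_i=[i,i+1]\quad(1\le i<n).
\]
The interval $A_i$ contains only the point $i$, while $B_i$ contains $i$ and $i+1$. Two of these intervals are disjoint exactly when they share none of the points. The mass of an interval is the total mass of the points in it.

\begin{theorem}\label{thm:unitlb}
The integrality gap of unweighted continuous \USS\ is at least $5/3$.
\end{theorem}
\begin{proof}
Let $n=4k$, and let the masses be $1,2,2,1$ repeated $k$ times. Let $\cI$ consist of all the $A_i$ and $B_i$, together with $5k$ pairwise disjoint unit intervals of mass $0$ placed far away. The instance consists of all squares $I\times I'$, with $I,I'\in\cI$, for which the masses of $I$ and $I'$ sum to at least $4$. In each direction, give the line at $i$ a quarter of the mass of $i$. This is feasible for~\eqref{LP}, so $z^*\le3k$.

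For $j=1,2,3,4$, the family $\cI$ contains $n_j$ pairwise disjoint intervals of mass at least $j$, as follows.
\begin{itemize}
\item $n_1=4k$: all the $A_i$.
\item $n_2=3k-1$: the $A_i$ with $i\equiv2,3\pmod4$, and the $B_i$ with $i\equiv0\pmod4$.
\item $n_3=2k$: the $B_i$ with $i$ odd.
\item $n_4=k$: the $B_i$ with $i\equiv2\pmod4$.
\end{itemize}
Consider any solution. If its lines of one direction stab all of $\cI$, it has at least $5k$ lines. Otherwise, let $j$ and $j'$ be the largest masses of an interval missed by its vertical lines and by its horizontal lines, respectively. The product of these two intervals is not stabbed, so it is not in the instance, and $j+j'\le3$. The solution therefore has at least $n_{j+1}$ vertical lines and at least $n_{4-j}$ horizontal lines. Since $n_1+n_4=5k$ and $n_2+n_3=5k-1$, the gap is at least $(5k-1)/(3k)$.
\end{proof}

\paragraph{Limitation of the analysis.} The conjecture of~\cite{ER} amounts to saying that Lemma~\ref{lem:unit} holds with the constant $(35-\sqrt5)/20$. Since this is less than $5/3$, Theorem~\ref{thm:unitlb} refutes it. In fact the constant in the lemma cannot be smaller than $(9-\sqrt5)/4\approx1.691$.

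To see this, give the points the Fibonacci masses $F_1,\dots,F_m,F_m,\dots,F_1$, where $F_1=F_2=1$. Their total is $W=2F_{m+2}-2$. At level $\tau$, take all the $A_i$ of mass at least $\tau$. These account for $W$ in the integral. For $F_{j-1}<\tau\le F_j$ with $3\le j\le m+1$, add the two intervals $B_i$ of mass $F_{j-2}+F_{j-1}$. For $F_{m+1}<\tau\le2F_m$, take the central $B_i$. At each level the chosen intervals are disjoint, so
\[
\int_0^\infty\psi(\tau)\,d\tau\ge W+F_{m+1}+2F_m-2 .
\]
The ratio of the right-hand side to $W$ tends to $(9-\sqrt5)/4$. Already $m=4$ gives $23/14>1.642$, a counterexample to the conjecture on eight points. The same golden-ratio constant appears, as its reciprocal, in online matching with edge arrivals~\cite{BST,PS}.

\section{Optimality of Threshold Rounding}\label{sec:opt}
We now show that the remaining uncertainty concerns only the values of the two gaps, and not the choice of algorithm.

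We use the following result from~\cite[Sections 4 and 5.1--5.4]{EGR}. Fix an instance \RS$(\cR,\cH,\cV)$ with optimum $K>z^*$, in which every rectangle is stabbed by a line of each direction. A \emph{lift} of this instance consists of several copies of $\cV$, several copies of $\cH$, and a list of constraints. Each constraint names a rectangle of $\cR$, a copy of $\cV$ and a copy of $\cH$. It demands that a line stabbing the rectangle be chosen in one of the two copies. The result is that, for every $\eps>0$, the minimum number of lines in a lift is NP-hard to approximate within $K/z^*-\eps$.

The proof in~\cite{EGR} is written for a particular family of squares. It uses only that the lines of either direction stabbing a rectangle form a non-empty window. It rests on~\cite{KMTV} and the Unique Games theorem~\cite{UG}, and we need it only for the hardness statement below.

\begin{theorem}\label{thm:opt}
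Let $\Gamma$ be the integrality gap of unweighted continuous \SegS, or of unweighted continuous \USS. Threshold rounding returns at most $\Gamma z^*$ lines on every instance of that problem. For every $\eps>0$, the problem is NP-hard to approximate within $\Gamma-\eps$.
\end{theorem}
\begin{proof}
We first enlarge the instance, adding only objects whose constraints $(x,y)$ satisfies. For unit squares, add every such product of a horizontal and a vertical projection of input squares. For segments, add every such translate of a horizontal input segment that has the same horizontal projection and lies on a line of $\cH$, and do the same for vertical segments. The value $z^*$ does not change. So the enlarged instance has a solution $S\subseteq\cH\cup\cV$ with $|S|\le\Gamma z^*$. In what follows, the maximum of an empty set is taken to be a sufficiently negative number.

For segments, let $p$ and $q$ be the largest values of a vertical and a horizontal line outside $S$. Since $S$ stabs the added segments on these two lines, it meets all the requirements that define $S_x$ and $S_y$ for these thresholds.

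For unit squares, let $p$ be the largest value $x(I)$ of a horizontal projection missed by the vertical lines of $S$, and define $q$ symmetrically. Then $p+q<1$, so $S$ meets the requirements for any $\tau\in(p,1-q)$.

In both cases $|S_x|+|S_y|\le|S|$, and $S_x\cup S_y$ is feasible because the line containing any input segment belongs to $\cH\cup\cV$ and the constraints of~\eqref{LP} hold. This proves the first statement.

For hardness, fix a continuous instance with $K/z^*>\max\{1,\Gamma-\eps/2\}$. Given a lift, place the copies of $\cV$ far apart along the horizontal axis, and the copies of $\cH$ far apart along the vertical axis. Each constraint then describes a translate of a member of $\cR$, and these translates form an instance of the same problem. Any line can be moved to a line of one of the copies without losing an object. Hence this instance has the same optimum as the lift.
\end{proof}

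In particular, \USS\ is NP-hard to approximate within $\frac53-\eps$, and \SegS\ is NP-hard to approximate within $1.72$.

\section{Conclusions}
The integrality gap of unweighted \USS\ lies in $[5/3,7/4]$, and that of unweighted \SegS\ lies in $(1.72,11/6]$. The exact values remain open. The most natural question is whether the gap for unit squares equals $5/3$. The Fibonacci example shows that the analysis with a uniform threshold cannot prove this, and that its best constant lies between $(9-\sqrt5)/4$ and $7/4$. Our lower bounds also apply to the weighted problems, but our upper bounds use the unit weights in an essential way. It is still not known whether weighted \USS\ has an integrality gap below $2$.

\end{document}
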